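\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E^1}
\newcommand{\Mc}{\mathcal M}

\begin{document}
\title{Mountain Passes and Destabilizing Geodesic Rays in the Space of K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donaldson's geodesic stability conjecture predicts that, in a K\"ahler class without constant scalar curvature metrics, every K\"ahler potential is the initial point of a smooth geodesic ray along which the K-energy decreases. Versions for weak rays are theorems of Chen--Cheng and Darvas--Lu. We show that the original prediction is false in every such class. On any compact K\"ahler manifold there is a set of potentials, open and dense in the uniform topology, from which every nontrivial $C^2$ geodesic ray of K\"ahler metrics has K-energy tending to $+\infty$. The obstruction is Morse theoretic: the initial velocity of such a ray has connected superlevel sets.
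\end{abstract}

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$ with a K\"ahler form $\omega_0$. Write $\omega_v=\omega_0+\ddb v$ and
\[
\Hc=\{v\in C^\infty(X):\omega_v>0\}.
\]
The geodesics of Mabuchi's $L^2$ metric on $\Hc$ \cite{m} are the solutions of
\begin{equation}\label{geo}
\ddot u_t=|\partial\dot u_t|^2_{\omega_{u_t}}.
\end{equation}
By a \emph{classical geodesic} on an interval $I$ we mean a solution $u\in C^2(I\times X)$ of (\ref{geo}) with $\omega_{u_t}>0$ for all $t\in I$. It is a \emph{ray} if $I=[0,\infty)$, and it is \emph{trivial} if $u_t=u_0+ct$ for a constant $c$. Every smooth geodesic in $\Hc$ is classical.

The critical points of the K-energy $\Mc:\Hc\to\mathbb R$ are the metrics of constant scalar curvature (cscK), and $\Mc$ is convex along geodesics. Guided by geometric invariant theory, Donaldson \cite[Conjecture 12]{d1} proposed that the following statements are equivalent.
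\begin{itemize}
\item[(1)] The class $[\omega_0]$ contains no cscK metric.
\item[(2)] There is a smooth geodesic ray in $\Hc$ along which $\Mc$ has negative derivative at all times.
\item[(3)] Every point of $\Hc$ is the initial point of a ray as in (2).
\end{itemize}
Chen and Cheng \cite{cc} proved the version of this conjecture for finite energy rays, with a suitable modification when $X$ has holomorphic vector fields. Darvas and Lu \cite{dlu} showed that uniform geodesic stability can be tested on rays with bounded Laplacian.

The passage to weak rays was motivated by the theory of segments. Lempert and Vivas \cite{lv} found pairs of potentials that no smooth geodesic joins, and this was sharpened in \cite{dl,da,hu}. Weak segments can also degenerate \cite{xy,gs}. Among rays, smooth ones arise from smooth degenerations \cite{at,ct}, while singular ones arise from toric test configurations \cite{sz} and from Hele-Shaw flows that change topology \cite{rwn}. None of these results decides (3). They prescribe either the second endpoint or the direction of the geodesic, whereas (3) allows any direction in which the K-energy decreases. To our knowledge, the conjecture has remained open in its original smooth form.

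Our starting point is an idea of Darvas \cite{da}. A critical point of the initial velocity $\dot u_0$ spans a trivial leaf of the Monge--Amp\`ere foliation, so it stays critical and keeps its critical value. Morse theory can then be used to force a critical point that the geodesic cannot accommodate. We apply this idea to mountain pass values, and obtain a restriction on $\dot u_0$ that involves no second endpoint.

\begin{theorem}\label{conn}
There is a constant $C=C(X,\omega_0)$ with the following property. If $u$ is a classical geodesic on $[0,T]$ and $\lambda\in\mathbb R$, then the set
\[
\Big\{\dot u_0\geq\lambda+\frac{C+\operatorname{osc}u_0}{T}\Big\}
\]
lies in a single connected component of $\{\dot u_0>\lambda\}$. In particular, if $u$ is a classical ray, then all the sets $\{\dot u_0>\lambda\}$ are connected.
\end{theorem}

For rays generated by holomorphic vector fields, this is the familiar connectedness property of moment maps \cite{a}. Our main result is the following application.

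\begin{theorem}\label{noray}
For every connected compact K\"ahler manifold $(X,\omega_0)$ there is a set $\mathcal U\subset\Hc$, open and dense in the uniform topology, such that $\Mc(u_t)\to+\infty$ along every nontrivial classical ray with $u_0\in\mathcal U$. Thus statement (3) never holds, and Donaldson's conjecture is false in every K\"ahler class without a cscK metric.
\end{theorem}

Holomorphic symmetries play no role here. The theorem applies, for instance, to the unstable products of curves of Ross \cite{r}, whose automorphism groups are finite. It also shows that (2) does not imply (3). Indeed, on the blow-up of $\mathbb CP^2$ at a point the Futaki invariant is nonzero, and a holomorphic vector field generates a ray as in (2).

We make no claim about the implication from (1) to (2). Also, positivity of $\omega_{u_t}$ is part of our hypothesis, as it is in \cite{d1}. For a nontrivial weak ray starting in $\mathcal U$ with nonincreasing K-energy, the theorem says that the ray either fails to be $C^2$ or contains a degenerate form. It does not say which.

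Theorem \ref{noray} follows from a more precise statement about long segments. Let $E$ denote the Monge--Amp\`ere energy and $d_1$ the $L^1$ Mabuchi distance, both recalled in Section 2.

\begin{theorem}\label{noseg}
For each $A\in\mathbb R$ there is a set $\mathcal U_A\subset\Hc$, open and dense in the uniform topology, with the following property. For every $\varphi\in\mathcal U_A$ there is an $L>0$ such that, if a classical geodesic joins $\varphi$ to $\psi$, where $E(\psi)=E(\varphi)$ and $d_1(\varphi,\psi)\geq L$, then
\[
\Mc(\psi)>A\,d_1(\varphi,\psi).
\]
\end{theorem}

To deduce Theorem \ref{noray}, take $\mathcal U=\mathcal U_1$ and let $u$ be a nontrivial classical ray with $u_0\in\mathcal U$. Adding a linear function of $t$ does not affect $\Mc$, so we may assume that $E(u_t)$ is constant. Then $d_1(u_0,u_t)=ct$ with $c>0$, and $\Mc(u_t)>ct$ for all large $t$.

To prove Theorem \ref{noseg}, we dig a large number of narrow logarithmic wells into a given potential. An upper bound on the K-energy confines the possible directions of the geodesic to a compact family. We show that, for every direction in this family, $\dot u_0$ is larger somewhere inside certain wells than it is anywhere on their rims. This contradicts Theorem \ref{conn}.

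On a Riemann surface, the link between the topology of these superlevel sets and the regularity of a ray is due to Ross and Witt Nystr\"om \cite{rwn}. The scaling of the wells is a pluripotential analogue of the critical size of holes in homogenization \cite{cm}.

\section{The Monge--Amp\`ere foliation and weak geodesics}

This section collects known facts. General references are \cite{gz} and \cite{ds}.

Regard $u_t(x)$ as a function of $(s,x)$ with $t=\operatorname{Im}s$, and let $\omega$ be the pullback of $\omega_0$ to the product of a strip with $X$. By \cite{s,d1}, equation (\ref{geo}) says that the form $\omega+\ddb u$ is semipositive of rank $n$. If $u$ is of class $C^3$, the kernel of this form integrates to the Monge--Amp\`ere foliation. As $t$ increases, the leaves move along the negative gradient of $\dot u_t$, and $\dot u$ is constant on each leaf. The leaves through critical points of $\dot u_0$ do not move at all \cite{da}. For $C^2$ geodesics we will use an approximation of this flow.

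A \emph{subgeodesic} is a curve $t\mapsto h_t$ that defines an $\omega$-plurisubharmonic function on the product. The \emph{weak geodesic} between two potentials is the upper envelope of the subgeodesics lying below them at the two ends. A classical geodesic is the weak geodesic between its endpoints. We abbreviate $\omega_0$-plurisubharmonic to $\omega_0$-psh, and put $V=\int_X\omega_0^n$.

\medskip\noindent\textbf{(A) Kiselman's minimum principle} \cite{k}. If $u$ is a classical geodesic on $[0,T]$ and $\lambda\in\mathbb R$, then
\[
\psi=\min_{0\leq t\leq T}(u_t-\lambda t)
\]
is continuous and $\omega_0$-psh. Since $u$ is convex in $t$, we have $\psi(x)=u_0(x)$ if and only if $\dot u_0(x)\geq\lambda$.

\medskip\noindent\textbf{(B) Finite energy potentials} \cite{df,ds}. Let $\Ec$ be the space of $\omega_0$-psh functions of finite Monge--Amp\`ere energy $E$, normalized so that $E(c)=c$ for constants $c$. Its elements have square integrable gradient. The metric $d_1$ on $\Ec$ satisfies
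\[
|E(v)-E(w)|\leq d_1(v,w)\leq\sup|v-w|,
\]
and $d_1$-convergence implies $L^1$ convergence. Weak geodesics have constant $d_1$-speed, and $E$ is affine along them.

Let $P(f)$ be the largest $\omega_0$-psh function below $f$, and set
\[
P_a(v)=P\big(\min(0,v-a)\big),\qquad a\in\mathbb R.
\]
Then $P_a$ maps $\Ec$ to itself and does not increase $d_1$-distances.

\medskip\noindent\textbf{(C) Monotone minorants} \cite[Proposition 2.6]{bdl}. If $v_k\to v$ in $(\Ec,d_1)$, then, after passing to a subsequence, there is an increasing sequence $w_k\in\Ec$ with $w_k\leq v_k$ and $d_1(w_k,v)\to0$.

\medskip\noindent\textbf{(D) The K-energy} \cite{bb,bbegz,bdl}. The functional $\Mc$ extends to a $d_1$-lower semicontinuous function $\Ec\to(-\infty,+\infty]$ that is convex along weak geodesics. A $d_1$-bounded set on which $\Mc$ is bounded above is relatively compact in $(\Ec,d_1)$.

\medskip\noindent\textbf{(E) Quasicontinuity} \cite{gz}. For a Borel set $G$, let $\operatorname{Cap}(G)$ be the supremum of $\int_G\omega_h^n$ over all $\omega_0$-psh functions $h$ with $-1\leq h\leq0$. The restriction of any $\omega_0$-psh function to the complement of a suitable open set of arbitrarily small capacity is continuous.

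\section{Proof of Theorem \ref{conn}}

Let $u$ be a classical geodesic on $[0,T]$. The proof has two steps. First we show that components of the superlevel sets of $\dot u_t$ cannot merge as $t$ increases. Then we show that they must have merged by time $T$.

\begin{lemma}\label{frozen}
Suppose $\dot u_0(x)>\lambda$ and $\dot u_0(y)>\lambda$. If $x$ and $y$ lie in the same component of $\{\dot u_T>\lambda\}$, then they lie in the same component of $\{\dot u_0>\lambda\}$.
\end{lemma}

\begin{proof}
Put $f=\dot u\in C^1([0,T]\times X)$, and let $\nabla$ be the gradient on $X$ for the fixed metric $\omega_0$. The forms $\omega_{u_t}$ are uniformly positive, so (\ref{geo}) gives
\begin{equation}\label{hj}
0\leq\dot f\leq K|\nabla f|^2
\end{equation}
for some constant $K$. In particular, $f$ is stationary in time at the critical points of $f(t,\cdot)$.

Form a path $\Gamma$ in $[0,T]\times X$ as follows. Go from $(0,x)$ to $(T,x)$ with $x$ fixed, then to $(T,y)$ inside $\{T\}\times\{\dot u_T>\lambda\}$, and then to $(0,y)$ with $y$ fixed. Since $\dot f\geq0$, there is a $\sigma>0$ such that $f\geq\lambda+2\sigma$ on $\Gamma$.

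Choose a smooth time dependent vector field $Y$ on $X$, so close to the continuous field $-K\nabla f$ that
\[
|\langle Y+K\nabla f,\nabla f\rangle|\leq\sigma/T.
\]
By (\ref{hj}), the derivative of $f$ along the integral curves of $\partial_t+Y$ is at most $\sigma/T$. Let $(0,\pi(t,z))$ be the initial point of the integral curve through $(t,z)$. The map $\pi$ is continuous, $\pi(0,z)=z$, and
\[
\dot u_0(\pi(t,z))\geq f(t,z)-\sigma.
\]
Hence $\pi\circ\Gamma$ joins $x$ to $y$ inside $\{\dot u_0>\lambda\}$.
\end{proof}

By the $L^1$ compactness of normalized $\omega_0$-psh functions, there is a constant $C_0>0$ such that
\begin{equation}\label{l1}
\int_X(\sup h-h)\,\omega_0^n\leq C_0V\qquad\text{for all $\omega_0$-psh }h.
\end{equation}

\begin{lemma}\label{merge}
Let $\lambda'=\lambda+(3C_0+\operatorname{osc}u_0)/T$. Then $\{\dot u_0\geq\lambda'\}$ lies in a single component of $\{\dot u_T>\lambda\}$.
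\end{lemma}

\begin{proof}
Let $\psi=\min_{0\leq t\leq T}(u_t-\lambda't)$ and $m=\min u_0-3C_0$. At a point where $\dot u_T\leq\lambda$, convexity gives $u_T\leq u_0+\lambda T$, and so
\[
\psi\leq u_0-(\lambda'-\lambda)T\leq m.
\]
Therefore $\{\psi>m\}\subset\{\dot u_T>\lambda\}$.

Suppose $\dot u_0(x)\geq\lambda'$. By (A) we have $\psi(x)=u_0(x)\geq m+3C_0$. Let $U$ be the component of $\{\psi>m\}$ containing $x$, and define $h=\psi$ on $U$ and $h=m$ on $X\setminus U$. The function $h$ is continuous and is $\omega_0$-psh on $U$. At every other point it is touched from below by the $\omega_0$-psh function $m$. Hence $h$ is $\omega_0$-psh on $X$.

As $\sup h\geq m+3C_0$, inequality (\ref{l1}) shows that $X\setminus U$ has volume at most $V/3$. Only one component of $\{\psi>m\}$ can have this property, so $U$ does not depend on $x$.
\end{proof}

The two lemmas prove the first assertion of Theorem \ref{conn}, with $C=3C_0$. The second follows by letting $T\to\infty$.

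\section{Proof of Theorem \ref{noseg}}

Fix $A\in\mathbb R$, $\varphi_0\in\Hc$ and $D\in(0,1]$. We will find a nonempty uniformly open subset of $\Hc$, within uniform distance $2D$ of $\varphi_0$, on which the conclusion of the theorem holds. The union of these sets over all $\varphi_0$ and $D$ can then be taken as $\mathcal U_A$. After changing the reference form to $\omega_{\varphi_0}$, we may assume that $\varphi_0=0$. We keep the additive normalization of $\Mc$, so $\Mc(0)$ need not vanish.

\medskip\noindent\emph{The wells.}
Attach to each $p\in X$ holomorphic coordinates $z^p$ centered at $p$ and defined on a ball of fixed size. Choose them so that $|z^p|$ is comparable to the distance from $p$, and $\ddb|z^p|^2$ is comparable to $\omega_0$, uniformly in $p$.

For small $r>0$, put $W_p=\{|z^p|\leq r\}$. Let $\Lambda_r$ be a maximal $C_1r$-separated subset of $X$. Here the constant $C_1$ is chosen so large that the balls $W_p$, $p\in\Lambda_r$, are pairwise disjoint.

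Fix a smooth function $\gamma:(0,\infty)\to(-\infty,0]$ with $\gamma(s)=\log s$ for $s\leq1/2$ and $\gamma(s)=0$ for $s\geq3/4$. For $\kappa>0$ define
\[
\rho_p=\max\Big(\kappa r^2\gamma\big(|z^p|^2/r^2\big),\,-D\Big),\qquad
\rho=\rho_{\kappa,r}=\sum_{p\in\Lambda_r}\rho_p.
\]
Each $\rho_p$ is continuous, takes values in $[-D,0]$, and is supported in the interior of $W_p$. Since the supports are disjoint, there is a constant $C_2$, independent of $\kappa$ and $r$, such that
\begin{equation}\label{budget}
\ddb\sum_{p\in\Lambda'}\rho_p\geq-C_2\kappa\,\omega_0\qquad\text{for every }\Lambda'\subset\Lambda_r.
\end{equation}
We only consider $\kappa<1/C_2$. Then $\rho$ is a uniform limit of elements of $\Hc$, by Richberg's theorem.

The bottom of the well at $p$ is the set $F_p=\{\rho_p=-D\}$. For small $r$ it is a ball, and near this ball $\rho$ is the maximum of $\kappa r^2\log(|z^p|^2/r^2)$ and $-D$. Consequently
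\begin{equation}\label{mass}
\int_{F_p}\omega_\rho^n\geq\int_{F_p}(\ddb\rho)^n=(2\pi\kappa r^2)^n.
\end{equation}

We need three lemmas, whose proofs are given at the end of the section. The first says that a fixed potential cannot be small at the bottom of every well without being small everywhere.

\begin{lemma}\label{thick}
Fix $\kappa$. Let $\chi$ be $\omega_0$-psh, let $B\subset X$ be open, and suppose that $\chi>m$ at some point of $B$. Then for all small $r$ there are $p\in\Lambda_r\cap B$ and $x\in F_p$ with $\chi(x)>m$.
\end{lemma}

\begin{lemma}\label{room}
For every $v\in\Ec$ and $b\geq1$ there is an $(\omega_0/b)$-psh function $h\not\equiv-\infty$ with $h\leq v$.
\end{lemma}

\begin{lemma}\label{gap}
If $v\in\Ec$ is not constant, then for some $a\in\mathbb R$ the set
\[
\{P_a(v)<0\}\cap\{P_{a+D}(v)>-D\}
\]
has positive measure.
\end{lemma}

\noindent\emph{The main argument.}
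We claim that for some $\kappa$ and some $r<D$, the conclusion of Theorem \ref{noseg} holds with $L=1/r$ on the nonempty open set
\[
\{\varphi\in\Hc:\sup|\varphi-\rho_{\kappa,r}|<r\}.
\]
Assume the contrary. After reparametrizing, for each $\kappa$ and each small $r$ we obtain a classical geodesic $u=u^{\kappa,r}$ on an interval $[0,T]$ such that
\begin{equation}\label{bad}
|u_0-\rho_{\kappa,r}|<r,\quad E(u_T)=E(u_0),\quad d_1(u_0,u_T)=T\geq\frac1r,\quad\Mc(u_T)\leq AT.
\end{equation}

\medskip\noindent\emph{Step 1: the directions form a compact family.}
Consider the weak geodesic on $[0,T]$ from $0$ to $u_T$, and let $v_{\kappa,r}$ be its value at time $1$. We have $-D-r\leq u_0\leq r$, and the two geodesics agree at time $T$. The envelope description of geodesics therefore gives
\begin{equation}\label{sandwich}
v_{\kappa,r}-D-r\leq u_1\leq v_{\kappa,r}+r.
\end{equation}
Since $|u_0|\leq2$, facts (B) and (D) together with (\ref{bad}) give
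\[
|d_1(0,v_{\kappa,r})-1|\leq 2r,\qquad|E(v_{\kappa,r})|\leq2r,\qquad\Mc(v_{\kappa,r})\leq A+|\Mc(0)|.
\]
So for small $r$ the potential $v_{\kappa,r}$ belongs to
\[
\mathcal K=\Big\{v\in\Ec:\tfrac12\leq d_1(0,v)\leq2,\ |E(v)|\leq\tfrac14,\ \Mc(v)\leq A+|\Mc(0)|\Big\}.
\]
This set is compact by (D). It contains no constant, because $d_1(0,c)=|E(c)|$ for constants $c$.

For each $\kappa$, choose a sequence $R_\kappa$ of radii tending to zero along which $v_{\kappa,r}$ converges to some $v_\kappa\in\mathcal K$. By (C), after thinning $R_\kappa$, there is a $w_\kappa\in\Ec$ such that
\[
d_1(w_\kappa,v_\kappa)\leq\kappa,\qquad d_1(v_{\kappa,r},v_\kappa)\leq\kappa,\qquad w_\kappa\leq v_{\kappa,r}\qquad(r\in R_\kappa).
\]
Now restrict $\kappa$ to a sequence tending to zero along which $v_\kappa\to v\in\mathcal K$. Then $w_\kappa\to v$ as well. Applying (C) to the $w_\kappa$ and thinning this sequence, we arrive at the following two properties.
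\begin{itemize}
\item[(i)] $\sup_{r\in R_\kappa}d_1(v_{\kappa,r},v)\to0$ as $\kappa\to0$.
\item[(ii)] There are $w\in\Ec$ arbitrarily close to $v$ such that $w\leq v_{\kappa,r}$ for all sufficiently small $\kappa$ and all $r\in R_\kappa$.
\end{itemize}

\medskip\noindent\emph{Step 2: choice of a level and of a barrier.}
The function $v$ is not constant, so Lemma \ref{gap} provides a number $a$. Since $P_{a+s}(v)\geq P_a(v)-s$ for all $a$ and all $s\geq0$, there is a $c>0$ for which
\[
\{P_a(v)<-c\}\cap\{P_{a+D+2c}(v)>-D+c\}
\]
has positive measure. Choose disjoint open balls $B_1,B_2$ that both meet this set in positive measure and whose closures lie in the open set $\{P_a(v)<-c\}$. Let $N\subset\{P_a(v)<-c\}$ be a compact neighborhood of $\overline B_1\cup\overline B_2$.

By (B), we can choose $w$ as in (ii) so close to $v$ that $h=P_{a+D+2c}(w)$ exceeds $-D+c$ on a subset of positive measure of each $B_j$. Lemma \ref{room} gives an $(\omega_0/2)$-psh function $h'\leq h$. For sufficiently small $\theta>0$, the function $\chi=(1-\theta)h+\theta h'$ satisfies
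\begin{equation}\label{chi}
\omega_\chi\geq\frac\theta2\,\omega_0,\qquad\chi\leq\min(0,\,w-a-D-2c),\qquad\sup_{B_j}\chi>-D+c\quad(j=1,2).
\end{equation}

Next take continuous functions $f_k$ decreasing to $v$. The upper semicontinuous functions $P_a(f_k)$ decrease to $P_a(v)$. As $N$ is compact, one of the $f_k$, which we call $f$, satisfies
\begin{equation}\label{above}
P_a(f)<-c\quad\text{on }N.
\end{equation}

By (i), (ii) and Hartogs' lemma, we can now fix $\kappa$ so small that
\begin{equation}\label{kappa}
C_2\kappa\leq\theta/2,\qquad w\leq v_{\kappa,r}\leq f+c/2\quad\text{for all }r\in R_\kappa.
\end{equation}
In the remaining steps $r\in R_\kappa$ is small, in particular $r<c/4$, and $u=u^{\kappa,r}$.

\medskip\noindent\emph{Step 3: the velocity is small on the rims.}
Let $\psi=\min_{0\leq t\leq1}(u_t-at)$, which is $\omega_0$-psh by (A). From (\ref{bad}), (\ref{sandwich}) and (\ref{kappa}) we get
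\[
\psi\leq u_0\leq r,\qquad\psi\leq u_1-a\leq f-a+c/2+r.
\]
Hence $\psi\leq P_a(f)+c/2+r$, and (\ref{above}) gives $\psi<-c/4$ on $N$.

Let $p\in\Lambda_r\cap(B_1\cup B_2)$. For small $r$ we have $W_p\subset N$. On $\partial W_p$ the function $\rho$ vanishes, so $u_0>-r>\psi$ there. By (A),
\begin{equation}\label{rim}
\dot u_0<a\quad\text{on }\partial W_p,\qquad p\in\Lambda_r\cap(B_1\cup B_2).
\end{equation}

\medskip\noindent\emph{Step 4: the velocity is large inside two wells.}
For $j=1,2$, add to $\chi$ all the wells whose centers lie outside $B_j$:
\[
\chi_j=\chi+\sum_{p\in\Lambda_r\setminus B_j}\rho_p.
\]
This function is $\omega_0$-psh by (\ref{budget}), (\ref{chi}) and (\ref{kappa}). Moreover,
\[
\chi_j-u_0=\chi-\sum_{p\in\Lambda_r\cap B_j}\rho_p+(\rho-u_0).
\]
Outside the interiors of the balls $W_p$ with $p\in\Lambda_r\cap B_j$, the right side is at most $r$. On the other hand, by (\ref{chi}) and Lemma \ref{thick}, for small $r$ one of these wells has a point in its bottom at which $\chi>-D+c$. At that point the right side exceeds $c-r>r$.

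It follows that the maximum $m_j$ of the upper semicontinuous function $\chi_j-u_0$ is positive. It is attained at an interior point $y_j$ of a ball $W_{p_j}$ with $p_j\in\Lambda_r\cap B_j$.

By the definition of $m_j$ we have $\chi_j-m_j\leq u_0$. By (\ref{chi}), (\ref{kappa}) and (\ref{sandwich}) we also have
\[
\chi_j-m_j\leq\chi\leq v_{\kappa,r}-a-D-2c\leq u_1-(a+c).
\]
The subgeodesic $t\mapsto\chi_j-m_j+(a+c)t$ therefore lies below $u_t$ for $0\leq t\leq1$. The two agree at $(0,y_j)$, so
\begin{equation}\label{inside}
\dot u_0(y_j)\geq a+c,\qquad j=1,2.
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
The balls $W_{p_1}$ and $W_{p_2}$ are disjoint. By (\ref{rim}), the points $y_1$ and $y_2$ thus lie in different components of $\{\dot u_0>a\}$. However, $T\geq1/r$ and $\operatorname{osc}u_0\leq3$, so $(C+\operatorname{osc}u_0)/T\leq c$ for small $r$. Then (\ref{inside}) and Theorem \ref{conn} place $y_1$ and $y_2$ in the same component. This contradiction proves the claim, and with it Theorem \ref{noseg}.

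\medskip
It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{thick}]
Suppose that, along a sequence $r\to0$, we have $\chi\leq m$ on $F_p$ for all $p\in\Lambda_r\cap B$. Put $g=\min(\max(\chi-m,0),1)$ and let $\varepsilon>0$. By (E) and Tietze's theorem, there are an open set $G$ with $\operatorname{Cap}(G)<\varepsilon$ and a continuous function $\tilde g:X\to[0,1]$ equal to $g$ outside $G$.

On the sets $F_p$ in question, $\tilde g$ vanishes outside $G$. Using (\ref{mass}) and $-1\leq\rho\leq0$, we obtain
\[
(2\pi\kappa r^2)^n\sum_{p\in\Lambda_r\cap B}\min_{F_p}\tilde g\ \leq\ \int_G\omega_\rho^n\ <\ \varepsilon.
\]
By maximality of $\Lambda_r$, the balls of radius $C_1r$ about its points cover $X$. Since $\tilde g$ is uniformly continuous, the lower limit of the left side as $r\to0$ is at least $c_0\kappa^n\int_B\tilde g\,\omega_0^n$, where $c_0>0$ is independent of $\tilde g$.

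The volume of $G$ is at most $\operatorname{Cap}(G)$. Hence
\[
\int_Bg\,\omega_0^n\leq\varepsilon+\frac{\varepsilon}{c_0\kappa^n}.
\]
Letting $\varepsilon\to0$, we find that $\chi\leq m$ almost everywhere on $B$. By the sub-mean value property this holds everywhere on $B$, contrary to the hypothesis.
\end{proof}

Lemma \ref{room} is a special case of a result of Darvas, Di Nezza and Lu \cite{ddl}. We include the short argument.

\begin{proof}[Proof of Lemma \ref{room}]
After subtracting a constant from $v$, choose negative $v_k\in\Hc$ decreasing to $v$, and put $h_k=P(bv_k)$. By \cite{be}, $h_k$ has bounded Laplacian, and $\omega_{h_k}^n$ is carried by the contact set $\{h_k=bv_k\}$. Almost everywhere on this set,
\[
0\leq\omega_{h_k}=\omega_0+b\,\ddb v_k\leq b\,\omega_{v_k}.
\]
Also $b|v_k|\geq|\sup h_k|$ on the contact set. Therefore
\[
V\,|\sup h_k|\leq b^{n+1}\int_X|v_k|\,\omega_{v_k}^n.
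\]
The right side is bounded because $v\in\Ec$. So the $h_k$ decrease to an $\omega_0$-psh function $h_\infty\not\equiv-\infty$ with $h_\infty\leq bv$, and we take $h=h_\infty/b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
For almost every $x$, the function $q_x(a)=P_a(v)(x)$ is finite. It follows from the definition of $P_a$ that $q_x$ is concave, nonincreasing and $1$-Lipschitz, and that $q_x(a)=v(x)-a$ for $a\geq\sup v$.

We next check that $q_x(a)\to0$ as $a\to-\infty$, for almost every $x$. If $h$ is as in Lemma \ref{room}, then $P_a(v)\geq h-\sup h$ for $a\leq\sup h$. By (\ref{l1}), applied to $bh$, the function $h-\sup h$ has $L^1$ norm at most $C_0V/b$. Since $b$ is arbitrary and $q_x$ is monotone, the assertion follows.

Suppose the lemma fails. Using rational values of $a$ and the continuity of $q_x$, we see that for almost every $x$,
\[
q_x(a)<0\ \Longrightarrow\ q_x(a+D)\leq-D\qquad\text{for all }a\in\mathbb R.
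\]
As $q_x(-\infty)=0$, the function $q_x$ must then vanish somewhere. Let $a_0$ be its largest zero. By continuity, $q_x(a_0+D)\leq-D$. Concavity and the Lipschitz bound now force $q_x(a)=a_0-a$ for all $a\geq a_0$, and so $a_0=v(x)$.

Thus for every $a$ we have $P_a(v)=\min(0,v-a)$ almost everywhere. In particular, the Laplacian of $\min(v,a)$ is bounded below, as a distribution, by a constant independent of $a$. Since $v\in W^{1,2}$, we may test this inequality against the nonnegative function $\max(\varepsilon-|v-a|,0)$, where $\varepsilon>0$. This gives
\[
\int_{\{a-\varepsilon<v<a\}}|\nabla v|^2\,\omega_0^n\leq C'\varepsilon\int_{\{|v-a|<\varepsilon\}}\omega_0^n,
\]
with $C'$ independent of $a$ and $\varepsilon$. Sum over $a\in\varepsilon\mathbb Z$, and recall that $\nabla v=0$ almost everywhere on each level set of $v$. We obtain
\[
\int_X|\nabla v|^2\,\omega_0^n\leq2C'V\varepsilon.
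\]
Since $\varepsilon$ is arbitrary, $v$ is constant, a contradiction.
\end{proof}

\end{document}
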